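\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\NH}{NH}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sap}{\mathcal{A}_p}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theoremun}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Steenrod Structures from Rational Functions]{Steenrod Structures on nilHecke Algebras from Rational Functions}
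\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nilHecke algebras categorify the positive half of quantum
$\mathfrak{sl}(2)$. Beliakova and Cooper showed that modulo $p$ they carry an
action of the Steenrod algebra, as well as a twisted action which contains the
differential of Khovanov and Qi. We give a short proof of both theorems.
Steenrod operations act on a linear combination of permutations through its
coefficients, which we allow to be rational functions. The standard and the
twisted structures are restrictions of this one action.
\end{abstract}

\maketitle

\section{Introduction}

The positive half of quantum $\mathfrak{sl}(2)$ is categorified by a
2-category $\aU^+$ whose 2-morphisms form the nilHecke algebras $\NH_n$, see
\cite{KL, Rouquier}. These algebras originate in the cohomology of flag
varieties, so modulo a prime $p$ one expects the Steenrod algebra $\sap$ to act
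on them. Beliakova and Cooper \cite{BC} proved that it does.

Our aim is a short and self-contained proof of their two main theorems.
Throughout, $p$ is any prime and coefficients lie in $\FF_p$.

\begin{theoremun}
The 2-category $\aU^+_{\FF_p}$ is enriched in graded $\sap$ modules. The total
Steenrod operation $P=\sum_k t^kP^k$ acts on the generators of $\NH_n$ by
$$P(x_i)=x_i+tx_i^p,\qquad
P(\delta_i)=\bigl(1+t(x_i-x_{i+1})^{p-1}\bigr)^{-1}\delta_i .$$
\end{theoremun}

Khovanov and Qi \cite{KQ} defined $p$-differentials $\partial_a$ on the nilHecke
algebras, one for each $a\in\FF_p$. For $a=\pm1$ they obtained a
categorification of the positive half of the small quantum group. The second
theorem places each $\partial_a$ inside a Steenrod structure.

\begin{theoremun}
Regrade $\sap$ so that $|P^k|=2k$. For each $a\in\ZZ$ there is a twisted
enrichment of $\aU^+_{\FF_p}$ in graded $\sap$ modules for which $P^1$ acts on
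every $\NH_n$ as $\partial_a$.
\end{theoremun}

The idea is to treat a divided difference as a fraction,
$$\delta_i=(x_i-x_{i+1})^{-1}(1-\sigma_i),$$
and the transposition $\sigma_i$ as a constant. Applying $P$ to the denominator
gives the first theorem. The second comes from the same action on the same
ambient ring, restricted to a different copy of $\NH_n$.

In \cite{BC} the algebra $\NH_n$ is identified with the endomorphisms of a
polynomial ring over its symmetric polynomials, and $\sap$ acts on these by the
adjoint action. The formula for $\delta_i$ is then derived from an inductive
commutator identity and a cancellation of double sums involving the antipode.
The twisted structure is obtained from classifying spaces and Thom spaces. None
of these steps is needed here. One can shorten the operator approach by
conjugating with the total operation, but one must still invert that operation
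and carry the Adem relations over to the adjoint action. In our proof the
antipode never appears and $\NH_n$ does not have to act on anything. The Adem
relations are inherited one coefficient at a time.

The ingredients are known, and we claim only the route. Writing the nilHecke
algebra in terms of fractions is due to Kostant and Kumar \cite{KK}. Steenrod
operations on fields of fractions go back to Wilkerson \cite{Wilkerson}. We
reprove what we need from both. The twist by a monomial is from \cite{KQ}, and
the use of generators of degree $2(p-1)$ is from \cite{BC}. The closest
technique we know is that of Zainoulline \cite{Z}, who extends operations to the
localized equivariant cohomology of flag varieties and shows that they commute
with push-pull operators up to a twist. Coefficientwise changes of coordinates
in the ring of Kostant and Kumar also occur in \cite{HMSZ}. Kitchloo's note
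\cite{Kitchloo} studies Steenrod operations together with the nilHecke algebra,
introduced there as an algebra of operations on the cohomology of flag varieties.
We have seen only the opening of that note, so we cannot compare its proofs with
ours.

Sections \ref{steenrodsec} and \ref{nilsec} recall the Steenrod and nilHecke
algebras. Section \ref{standardsec} constructs the standard structure and
computes its Margolis differentials. Section \ref{catsec} passes to the
2-category, which completes the first theorem. Section \ref{smallsec} proves the
second. The two classical propositions that we use are proved in Section
\ref{proofsec}.

\section{Steenrod algebras}\label{steenrodsec}

In this section we fix conventions and extend the Steenrod operations to
rational functions. For background see \cite{SE, Milnor}.

As in \cite{BC}, there is no Bockstein, and $P^k=\Sq^{2k}$ when $p=2$. Thus
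$\sap$ is the $\FF_p$ algebra generated by $P^0=1,P^1,P^2,\ldots$ subject to the
Adem relations
\begin{equation}\label{adem}
P^rP^s=\sum_{j=0}^{\lfloor r/p\rfloor}(-1)^{r+j}
\binom{(p-1)(s-j)-1}{r-pj}P^{r+s-j}P^j,\qquad 0<r<ps.
\end{equation}
The values of the coefficients will play no role. The grading is
$|P^k|=2k(p-1)$, and the coproduct is $\Delta(P^k)=\sum_{i+j=k}P^i\otimes P^j$.

\begin{definition}
A \emph{Steenrod structure} on an $\FF_p$ algebra $B$ is an $\sap$ module
algebra structure. Equivalently, it is a unital ring homomorphism
$$P=\sum_{k\geq0}t^kP^k:B\to B[[t]],$$
with $t$ central, such that $P^0=\Id$ and the maps $P^k$ satisfy \eqref{adem}.
\end{definition}

\begin{example}
The ring $\aP_n=\FF_p[x_1,\ldots,x_n]=H^*((\CC P^\infty)^n;\FF_p)$, with
$|x_i|=2$, has a Steenrod structure given by
$$P(x_i)=x_i+tx_i^p .$$
This is the only input from topology.
\end{example}

Let $K_n=\FF_p(x_1,\ldots,x_n)$ be the field of fractions of $\aP_n$. The
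symmetric group $\Sigma_n$ acts on it by permuting the variables.

\begin{proposition}\label{fieldprop}
The Steenrod structure on $\aP_n$ extends to $K_n$, and the extension commutes
with $\Sigma_n$.
\end{proposition}

The proof is in Section \ref{fieldproof}.

\section{nilHecke Algebras}\label{nilsec}

In this section we describe the nilHecke algebra, first by generators and then
by fractions.

\begin{definition}
The \emph{nilHecke algebra} $\NH_n$ is the graded $\FF_p$ algebra generated by
commuting elements $x_1,\ldots,x_n$ of degree $2$ and by elements
$\delta_1,\ldots,\delta_{n-1}$ of degree $-2$, with relations
$$\begin{array}{ll}
x_i\delta_i-\delta_ix_{i+1}=1=\delta_ix_i-x_{i+1}\delta_i,\quad &
\delta_ix_j=x_j\delta_i\quad(j\neq i,i+1),\\[2pt]
\delta_i^2=0,\quad\delta_i\delta_{i+1}\delta_i=\delta_{i+1}\delta_i\delta_{i+1},\quad &
\delta_i\delta_j=\delta_j\delta_i\quad(|i-j|>1).
\end{array}$$
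\end{definition}

Let $Q_n=K_n\rtimes\Sigma_n$ be the skew group ring. Each of its elements is
uniquely a sum $\sum_{w\in\Sigma_n}f_w\,w$ with $f_w\in K_n$, and the product is
$$fv\cdot gw=f\,v(g)\,vw\qquad(f,g\in K_n,\ v,w\in\Sigma_n).$$
Write $\sigma_i=(i,i+1)$ and $\alpha_i=x_i-x_{i+1}$.

\begin{proposition}\label{embedprop}
The assignments $x_i\mapsto x_i$ and $\delta_i\mapsto\alpha_i^{-1}(1-\sigma_i)$
define an injective algebra homomorphism $\NH_n\to Q_n$.
\end{proposition}

The proof is in Section \ref{embedproof}. From now on we regard $\NH_n$ as a
subalgebra of $Q_n$.

\section{The Standard Steenrod Structure}\label{standardsec}

In this section we let $\sap$ act on $Q_n$ and observe that it preserves
$\NH_n$.

\begin{proposition}\label{skewprop}
The rule $P\bigl(\sum f_w\,w\bigr)=\sum P(f_w)\,w$ defines a Steenrod structure
on $Q_n$.
\end{proposition}
\begin{proof}
The rule makes $Q_n$ a direct sum of copies of the $\sap$ module $K_n$. Since
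$P$ commutes with permutations,
\[
P(fv\cdot gw)=P(f)\,v(P(g))\,vw=P(fv)\cdot P(gw).\qedhere
\]
\end{proof}

Consequently, a subalgebra $B\subset Q_n$ inherits a Steenrod structure as soon
as $P$ maps a set of generators of $B$ into $B[[t]]$.

\begin{theorem}\label{standardthm}
The algebra $\NH_n$ is a graded $\sap$ module algebra, with
\begin{equation}\label{standardeq}
P(x_i)=x_i+tx_i^p,\qquad P(\delta_i)=(1+t\alpha_i^{p-1})^{-1}\delta_i .
\end{equation}
\end{theorem}
\begin{proof}
In characteristic $p$ we have $P(\alpha_i)=\alpha_i+t\alpha_i^p$. Hence
$$P(\delta_i)=(\alpha_i+t\alpha_i^p)^{-1}(1-\sigma_i)
=(1+t\alpha_i^{p-1})^{-1}\delta_i ,$$
which lies in $\NH_n[[t]]$, as does $P(x_i)$. Both formulas are homogeneous for
$|t|=-2(p-1)$, so $P^k$ has degree $2k(p-1)$.
\end{proof}

\subsection{Explicit Formulas}
The polynomial $s_i=(x_i^p-x_{i+1}^p)/(x_i-x_{i+1})$ of \cite[\S4]{BC} equals
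$\alpha_i^{p-1}$. So \eqref{standardeq} says that
$$P^k\delta_i=(-1)^ks_i^k\,\delta_i .$$
This is the formula found there. A Steenrod structure is determined by its
values on generators, so ours is the standard structure of \cite{BC}.

The Margolis differential $d_k\in\sap$ is the element of the Milnor basis dual
to $\xi_k$. It is primitive, so it acts on module algebras as a derivation, and
it satisfies $d_kx_i=x_i^{p^k}$ in $\aP_n$, see \cite{Milnor}. These facts are
used only in the next corollary.

\begin{corollary}
Each $d_k$ is a derivation of $\NH_n$ with $d_k^p=0$, and
$$d_kx_i=x_i^{p^k},\qquad
d_k\delta_i=-\alpha_i^{p^k-1}\delta_i=-s_i^{1+p+\cdots+p^{k-1}}\delta_i .$$
\end{corollary}
\begin{proof}
We have $d_k\alpha_i=\alpha_i^{p^k}$, so the quotient rule gives
$d_k(\alpha_i^{-1})=-\alpha_i^{p^k-1}\cdot\alpha_i^{-1}$. Multiply by
$1-\sigma_i$. The operator $d_k^p$ is a derivation of $K_n$, and it kills each
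$x_i$ because $d_k^2x_i=0$. It therefore vanishes on $K_n$, and so on $Q_n$.
\end{proof}

If $d_k$ is normalized instead by the recursion $d_{k+1}=[d_k,P^{p^k}]$ of
\cite{BC}, both formulas are multiplied by $(-1)^{k-1}$.

\section{Module Structures on the Categorified Quantum Group}\label{catsec}

In this section we assemble the actions on the algebras $\NH_n$ into an action
on the 2-category.

The 2-category $\aU^+_{\FF_p}$ has one object. Its 1-morphisms are finite direct
sums of grading shifts of the powers $\aE^n$ of a generator $\aE$. The graded
space of 2-morphisms $\aE^n\to\aE^m$ is $\NH_n$ if $n=m$ and is zero otherwise.
Between direct sums one takes matrices. Vertical composition is multiplication.
Horizontal composition is the algebra map
$$\iota:\NH_n\otimes\NH_m\to\NH_{n+m}$$
which keeps the indices in the first factor and adds $n$ to those in the second.
An \emph{enrichment} makes each space of 2-morphisms a graded $\sap$ module, in
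such a way that identities are invariant and both compositions are $\sap$
linear.

Following \cite{KQ}, call a family of graded Steenrod structures on the $\NH_n$
\emph{local} if $P(x_i)$ is given by an expression in $x_i$, and $P(\delta_i)$
by an expression in $x_i,x_{i+1},\delta_i$, neither depending on $i$ or $n$.

\begin{proposition}\label{localprop}
For a local family, $\iota$ is a map of $\sap$ module algebras and
$\aU^+_{\FF_p}$ is enriched in graded $\sap$ modules.
\end{proposition}
\begin{proof}
The ring maps $b\mapsto\iota(b\otimes1)$ and $c\mapsto\iota(1\otimes c)$ commute
with $P$ on generators, hence everywhere. Multiplying them gives
$P(\iota(b\otimes c))=\iota(P(b)\otimes P(c))$, so horizontal composition is
$\sap$ linear. The conditions on identities and vertical composition say that
$P$ is a ring homomorphism. On matrices, let $\sap$ act entrywise.
\end{proof}

The family \eqref{standardeq} is local. This proves the first theorem of the
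introduction.

\begin{remark}
The constructions with modules in \cite[\S5]{BC} now apply unchanged. Consider
graded $\NH_n$ modules $M$ with an $\sap$ action satisfying $P(bm)=P(b)P(m)$. If
$V$ is a graded $\sap$ module, then $V\otimes M$ is another such module, with
$\sap$ acting diagonally and $\NH_n$ acting on $M$. This is the action of the
category of $\sap$ modules on the categorification. For a finite dimensional
sub-Hopf algebra $\aA\subset\sap$, the derived version $\aU^+_{\aA}$ is defined
by applying the induction and restriction functors of \cite[\S8]{Qi} to the maps
$\iota$. The only input required is that these are maps of module algebras.
\end{remark}

\section{Twisted Structures and Small Quantum Groups}\label{smallsec}

In this section we keep the action on $Q_n$ and change the embedding of $\NH_n$.

The derivation $\partial_a$ of Khovanov and Qi \cite{KQ} is determined by
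\begin{equation}\label{kqeq}
\partial_ax_i=x_i^2,\qquad
\partial_a\delta_i=a-(a+1)x_i\delta_i+(a-1)x_{i+1}\delta_i .
\end{equation}
Fix $a\in\ZZ$ and define elements of $Q_n$ by
$$y_i=-x_i^{p-1},\quad\beta_i=y_i-y_{i+1},\quad
\tau_i=(y_{i+1}/y_i)^a\sigma_i,\quad\epsilon_i=\beta_i^{-1}(1-\tau_i).$$
The $y_i$ are algebraically independent, and $\Sigma_n$ permutes them as it does
the $x_i$. So the substitution $x_i\mapsto y_i$ defines an injective
endomorphism of $Q_n$ which fixes permutations. Conjugation by the monomial
$\mu=y_2^ay_3^{2a}\cdots y_n^{(n-1)a}$ fixes $K_n$ and sends $\sigma_i$ to
$(\mu/\sigma_i(\mu))\,\sigma_i=\tau_i$. Composing these two maps with the
embedding of Proposition \ref{embedprop} gives an embedding
$$j_a:\NH_n\to Q_n,\qquad x_i\mapsto y_i,\quad\delta_i\mapsto\epsilon_i .$$

\begin{theorem}\label{twistedthm}
The image of $j_a$ is preserved by $\sap$. The resulting Steenrod structures on
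the algebras $\NH_n$ are graded for $|P^k|=2k$, form a local family, and satisfy
$P^1=\partial_a$.
\end{theorem}
\begin{proof}
We have $P(y_i)=-x_i^{p-1}(1+tx_i^{p-1})^{p-1}$. Since
$(1-z)^{p-1}=1+z+\cdots+z^{p-1}$ modulo $p$, this reads
\begin{equation}\label{yeq}
P(y_i)=y_i(1-ty_i)^{p-1}=y_i+ty_i^2+\cdots+t^{p-1}y_i^p .
\end{equation}
It follows that $P(\beta_i)=c_i\beta_i$ and $P(\tau_i)=v_i\tau_i$, where
\begin{align*}
c_i&=\sum_{k=0}^{p-1}t^k\,\frac{y_i^{k+1}-y_{i+1}^{k+1}}{y_i-y_{i+1}}
=1+t(y_i+y_{i+1})+O(t^2),\\
v_i&=\left(\frac{1-ty_{i+1}}{1-ty_i}\right)^{a(p-1)}=1-at\beta_i+O(t^2).
\end{align*}
Both are units in $\FF_p[y_i,y_{i+1}][[t]]$. Moreover $\beta_i$ divides $1-v_i$
in this ring, because $v_i=1$ when $y_i=y_{i+1}$. Using
$\tau_i=1-\beta_i\epsilon_i$, we obtain
\begin{equation}\label{epseq}
P(\epsilon_i)=(c_i\beta_i)^{-1}(1-v_i\tau_i)
=c_i^{-1}\left(\frac{1-v_i}{\beta_i}+v_i\epsilon_i\right).
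\end{equation}
Thus $P(y_i)$ and $P(\epsilon_i)$ lie in $j_a(\NH_n)[[t]]$, and the image is
preserved.

Formulas \eqref{yeq} and \eqref{epseq} are local. They are homogeneous for
$|y_i|=2$ and $|\epsilon_i|=|t|=-2$, so $P^k$ has degree $2k$ on $\NH_n$. Their
coefficients of $t$ are $P^1y_i=y_i^2$ and
$$P^1\epsilon_i=a-a\beta_i\epsilon_i-(y_i+y_{i+1})\epsilon_i
=a-(a+1)y_i\epsilon_i+(a-1)y_{i+1}\epsilon_i .$$
So the derivation $P^1$ agrees with \eqref{kqeq} on generators.
\end{proof}

Together with Proposition \ref{localprop}, this proves the second theorem of the
introduction. The operation $P^1$ is the first Margolis differential, and the
values $a=\pm1$ give the $p$-differential graded algebras which categorify the
positive half of the small quantum group.

\begin{remark}
In terms of $u_i=-y_i$, formula \eqref{yeq} becomes
$P^ku_i=\binom{p-1}{k}u_i^{k+1}$. This is the nonstandard action of
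\cite[\S6]{BC}, which recovers the differential of \cite{KQ} up to sign. The
minus sign in the definition of $y_i$ makes the agreement exact. The monomial
$\mu$ plays the part of the Thom class used there.
\end{remark}

\section{Proofs}\label{proofsec}

In this section we prove the two classical facts stated earlier. Neither proof
depends on Sections \ref{standardsec}--\ref{smallsec}.

\subsection{Proof of Proposition \ref{fieldprop}}\label{fieldproof}

\begin{proof}
If $g\in\aP_n$ is nonzero, then $P(g)=g+O(t)$ is a unit in $K_n[[t]]$. So
$P(f/g)=P(f)P(g)^{-1}$ extends $P$ to a ring homomorphism $K_n\to K_n[[t]]$ with
$P^0=\Id$. For $w\in\Sigma_n$, the homomorphisms $wP$ and $Pw$ agree on each
$x_i$, so they are equal.

Let $\theta$ be the difference of the two sides of \eqref{adem}, and let $q>r+s$
be a power of $p$. For $h\in K_n$ we have $P(h^q)=P(h)^q\equiv h^q$ modulo
$t^q$. Hence every $P^k$ with $k<q$ commutes with multiplication by $h^q$, and
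so does $\theta$. Since $\theta$ vanishes on polynomials,
\[
\theta(f/g)=g^{-q}\,\theta(fg^{q-1})=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{embedprop}}\label{embedproof}

\begin{proof}
Put $D_i=\alpha_i^{-1}(1-\sigma_i)$. For $f\in K_n$ we have
$D_if-\sigma_i(f)D_i=\alpha_i^{-1}(f-\sigma_i(f))$, which gives the relations
involving the $x_j$. Next, $D_i^2=\alpha_i^{-2}(1+\sigma_i)(1-\sigma_i)=0$, and
$D_i$ commutes with $D_j$ when $|i-j|>1$. Multiplying out shows that
$D_iD_{i+1}D_i$ and $D_{i+1}D_iD_{i+1}$ are both equal to
$$\frac{1}{\alpha_i\alpha_{i+1}(\alpha_i+\alpha_{i+1})}
\sum_{w\in\langle\sigma_i,\sigma_{i+1}\rangle}\sgn(w)\,w .$$
So the homomorphism exists.

For each $w\in\Sigma_n$ choose a reduced word, and let $\delta_w$ be the
corresponding product of the $\delta_i$. Braid moves connect any two reduced
words for $w$, and they take any non-reduced word to one with two equal adjacent
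letters. So every word in the $\delta_i$ is zero or some $\delta_w$. Moving the
$x_j$ to the left, we can write any element of $\NH_n$ as $\sum f_w\delta_w$ with
$f_w\in\aP_n$. The image of $\delta_w$ is a nonzero multiple of $w$ plus
multiples of shorter permutations. These images are therefore linearly
independent over $K_n$, and the homomorphism is injective.
\end{proof}

\end{document}
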